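\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mm}{\mathcal M}
\newcommand{\uu}{\mathcal U}
\newcommand{\vv}{\mathcal V}
\newcommand{\zz}{\mathbb Z}
\newcommand{\rr}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{var}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\newtheorem*{maintheorem}{Main theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{When the projection of Markov measures\\ is Gibbsian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all the factor maps on a mixing topological Markov chain that send
every Markov measure to a Gibbs measure, in the sense of Bowen, with a H\"older
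potential. The image may be any sofic shift, and the criterion is topological and
decidable. For an image of finite type it reduces to the fiber-mixing condition,
which is therefore necessary as well as sufficient. In general it is strictly
weaker. We also treat a single projected measure whose support is a topological
Markov chain: it is Gibbs if and only if it is the projection of some Markov
measure whose admissible transition blocks are strictly positive.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Take a Markov measure on a mixing topological Markov chain (TMC) and identify some
of the symbols. The projected measure usually has infinite memory. We ask when it
is still a Bowen--Gibbs measure (BGM), that is, when it satisfies Bowen's
inequality for a H\"older continuous potential.

The question has two forms. In coding theory, or when a renormalization
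transformation is studied, the map is given and the input statistics vary. One
then wants to know which maps send \emph{all} Markov measures to BGM's. Chazottes
and Ugalde \cite{CU} gave sufficient conditions, and Yoo \cite{Y1} replaced them
by the weaker fiber-mixing condition. Piraino \cite{P1,P2} proved that mixing in
the fibers preserves the whole class of BGM's. In the other direction Hong
\cite{Ho} studied obstructions, but these leave undecided a family of maps which
are not fiber-mixing.

In the study of hidden Markov models one is given instead a \emph{single}
measure. It may be a BGM because of the values of its transition probabilities,
although the map is a bad one. The lack of necessary and sufficient conditions is
pointed out, for several notions of regularity, in \cite{BCJP,BV}. Piraino
\cite{P1} raises the problem of understanding when a measure defined by products
of non-negative matrices has a H\"older $g$-function.

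We answer the first question completely. A map sends all Markov measures to BGM's
exactly when its fibers mix uniformly, apart from those over finitely many
periodic points, and the preimage of each periodic orbit is irreducible. This
enlarges the known class of good maps and shows that no further enlargement is
possible. We answer the second question in the setting of \cite{CU}, where the
image is a TMC. There a projected measure is a BGM exactly when it has another
presentation to which the theorem of \cite{CU} applies.

\head{Description of the paper.}
Section \ref{setup} fixes the notation and Section \ref{results} states the
results. The Main theorem is proved in Section \ref{proofmain}. For sufficiency we
factor the map through a subshift of finite type, apply Piraino's theorem, and
push an averaged potential down. For necessity we turn the Gibbs property into
identities between spectral radii, and violate them with Markov measures of high
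order. The theorem on a single measure is proved in Section \ref{proofsingle}.
Section \ref{examples} contains examples, and Section \ref{remarks} discusses
related work and what remains open. The proofs of the auxiliary lemmas and of two
corollaries are gathered in Section \ref{aux}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Set-up and matrices attached to the fibers}\label{setup}

\subsection{Set-up}

Let $A$ be a finite alphabet, $M$ a primitive $0$--$1$ matrix, and
\[
X=\{x\in A^{\zz}:\ M(x_i,x_{i+1})=1\text{ for all }i\},
\]
with the shift $\sigma$. Let $\pi:A\to B$ be onto, with $\#B>1$. We let $\pi$ act
on words and sequences symbol by symbol, and put $Y=\pi(X)$. This is a mixing
sofic shift. Every factor map from a mixing subshift of finite type (SFT) onto a
subshift with more than one point takes this form after recoding. We use freely
the basic facts of symbolic dynamics \cite{LM} and of Perron--Frobenius theory
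\cite{Se}.

We write $[w]$ for the cylinder of the word $w$ placed at the origin,
$S_n\psi=\sum_{i=0}^{n-1}\psi\circ\sigma^i$, and
$\var_n\psi=\sup\{|\psi(y)-\psi(y')|: y_{[-n,n]}=y'_{[-n,n]}\}$. The function
$\psi$ is H\"older if $\var_n\psi$ decays exponentially. The sign $\asymp$ means
that the ratio of the two sides stays between two positive constants.

\begin{definition}
An invariant probability measure $\nu$ on a subshift $Y$ is a \emph{BGM} if there
is a H\"older function $\psi:Y\to\rr$ such that
\begin{equation}\label{BGI}
\nu[y_0\cdots y_{n-1}]\asymp\exp S_n\psi(y)\qquad(y\in Y,\ n\ge1).
\end{equation}
\end{definition}

This notion is invariant under conjugacy. It does not change if $\psi$ is required
to depend only on $y_0,y_1,\dots$, as in \cite{CU}: extend $\psi$ to a H\"older
function on $B^{\zz}$ and apply Sinai's lemma \cite[Lemma 1.6]{Bo}.

A \emph{Markov measure} on $X$ is always invariant and fully supported, and may
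have any finite order. For every locally constant $\phi:X\to\rr$ there are a
constant $P$ and a Markov measure satisfying \eqref{BGI} on $X$ with the potential
$\phi-P$. We call it the Markov measure of $\phi$. The \emph{projection} of a
measure $\mu$ is $\mu\circ\pi^{-1}$.

\subsection{Mixing fibers}

\begin{definition}
The fiber $\pi^{-1}(y)$ is \emph{$N$-mixing} if for all $x,x'\in\pi^{-1}(y)$ and
$n\in\zz$ there is $z\in\pi^{-1}(y)$ which agrees with $x$ on $(-\infty,n]$ and
with $x'$ on $[n+N,\infty)$. A factor map is \emph{fiber-mixing} if, for some $N$,
all its fibers are $N$-mixing.
\end{definition}

This is one of the equivalent forms of Yoo's condition \cite{Y1,AHJ}. We need two
lemmas, whose proofs are in Section \ref{aux}. The second is a restatement of
Piraino's theorem.

\begin{lemma}\label{pump}
Let $D=(\#A)^2$. Suppose that $\pi(x)$ and $\pi(x')$ agree on $[i,j]$, where
$j-i\ge2D$. Then there are $\tilde x,\tilde x'\in X$ with
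$\pi(\tilde x)=\pi(\tilde x')$ which agree with $x,x'$ respectively on
$[i+D,j-D]$.
\end{lemma}

\begin{lemma}[Piraino]\label{piraino}
The image of a fiber-mixing factor map on $X$ is an SFT, and such a map sends
every BGM to a BGM.
\end{lemma}

\subsection{Matrices and periodic fibers}\label{matrices}

A \emph{weight matrix} is a non-negative matrix $Q$ with the same support as $M$.
Given $Q$, set
\[
\mm_b(a,a')=\begin{cases}Q(a,a')&\text{if }\pi(a)=b,\\0&\text{otherwise,}\end{cases}
\qquad \mm_w=\mm_{w_0}\cdots\mm_{w_{n-1}}\quad(w=w_0\cdots w_{n-1}).
\]
Thus $\mm_w(a,a')$ is the total weight of the \emph{$w$-paths} from $a$ to $a'$,
meaning the admissible words $a_0\cdots a_n$ with $a_0=a$, $a_n=a'$ and
$\pi(a_0\cdots a_{n-1})=w$. The support of $\mm_w$ does not depend on $Q$. We
write $\|\cdot\|$ for the sum of the entries of a non-negative matrix, $\rho$ for
the spectral radius, and $J_{aa'}$ for the matrix whose only non-zero entry is a
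$1$ at $(a,a')$.

A word is \emph{primitive} if it is not a proper power. Let $e$ be a primitive
word of length $p$ such that the periodic point $e^\infty$ lies in $Y$, and let
$O$ be the orbit of this point. Let $\Gamma_e$ be the digraph on $A$ with an arrow
$a\to a'$ whenever $\mm_e(a,a')>0$. Its bi-infinite walks are the sequences
$(x_{kp})_{k\in\zz}$ with $\pi(x)=e^\infty$. A \emph{class} of $\Gamma_e$ is a
strongly connected component which contains a cycle. For a class $C$ put
\[
X_C=\bigcup_{i=0}^{p-1}\sigma^i\{x\in\pi^{-1}(e^\infty):\ x_{kp}\in C\text{ for all }k\}.
\]
Since $p$ is the least period of $e^\infty$, the sets $X_C$ are disjoint and are
the irreducible components of the SFT $\pi^{-1}(O)$. In particular,
\emph{$\pi^{-1}(O)$ is irreducible if and only if $\Gamma_e$ has exactly one
class.}

A class of period $d$ splits into $d$ cyclic subsets, which we call \emph{sheets}.
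We index them by $\zz/d\zz$ so that arrows lead from sheet $s$ to sheet $s+1$. Let
$\lambda$ be the spectral radius of the restriction of $\mm_e$ to the class, and
let $a,a'$ lie in the sheets $s,s'$. Then $\lambda^{-n}\mm_e^n(a,a')$ vanishes
unless $n\equiv s'-s \pmod d$, and it has a positive limit along this progression.

A \emph{connection} is a non-periodic point of $Y$ of the form
$e^\infty uf^\infty=\cdots ee\,u\,ff\cdots$, with $e,f$ primitive and $u$ starting
at the origin. A connection or a periodic point contains $O(n)$ words of length
$n$. The shift $Y$ has exponentially many, because $M$ is primitive and $\#B>1$.
Hence:
\begin{equation}\label{newword}
\begin{gathered}
\text{if $y$ is a connection or a periodic point and $a,a'\in A$, then}\\
\text{some word $v$ with $\mm_v(a,a')>0$ does not occur in $y$.}
\end{gathered}
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
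\section{Main results: which maps and which measures give BGM's}\label{results}

\begin{maintheorem}
Let $\pi:X\to Y$ be as in Section \ref{setup}. The following are equivalent.
\begin{itemize}
\item[(a)] The projection of every Markov measure on $X$ is a BGM.
\item[(b)] The projection of every BGM on $X$ is a BGM.
\item[(c)] The map $\pi$ satisfies the two conditions
 \begin{itemize}
 \item[{\bf (G1)}] for some $N$, all but finitely many fibers are $N$-mixing;
 \item[{\bf (G2)}] the preimage of every periodic orbit of $Y$ is irreducible.
 \end{itemize}
\item[(d)] $\pi=\pi_2\circ\pi_1$, where $\pi_1$ is a fiber-mixing factor map onto
an SFT $Z$, and the factor map $\pi_2:Z\to Y$ identifies only finitely many pairs
of distinct points, each such pair lying on one orbit.
\end{itemize}
\end{maintheorem}

The hypotheses of \cite{CU} make every fiber $\#B$-mixing. Their conclusion
includes a formula for the potential, namely
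\begin{equation}\label{ansatz}
\psi(y)=\lim_{n\to\infty}\log\frac{\nu[y_0\cdots y_n]}{\nu[y_1\cdots y_n]}.
\end{equation}
The first corollary gives the exact range of this stronger conclusion. It contains
the converse of the theorems of Yoo and Piraino for maps between SFT's.

\begin{corollary}\label{corsft}
The following are equivalent.
\begin{itemize}
\item[(1)] The map $\pi$ is fiber-mixing.
\item[(2)] For the projection $\nu$ of every Markov measure, the limit
\eqref{ansatz} exists in $\rr$ at every point, is H\"older, and satisfies
\eqref{BGI}.
\item[(3)] $Y$ is an SFT and the projection of every Markov measure is a BGM.
\end{itemize}
\end{corollary}

\begin{corollary}\label{cordec}
There is an algorithm which decides from $M$ and $\pi$ whether (a)--(d) hold.
\end{corollary}

\begin{remark}
The examples of Section \ref{examples} show that (c) is strictly weaker than
fiber-mixing, that neither of (G1) and (G2) implies the other, and that (a) cannot
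be restricted to 1-step measures.
\end{remark}

We turn to a single measure $\nu$ with support $Y$. Define
\[
\eps_n(\nu)=\sup\left\{\left|\frac{\nu[uwv]\,\nu[w]}{\nu[uw]\,\nu[wv]}-1\right|:\
uwv\text{ admissible},\ |w|=n\right\},
\]
where $u$ and $v$ may be empty.

\begin{theorem}\label{single}
Suppose that $Y$ is a TMC, and let $\nu$ be the projection of a Markov measure on
$X$. The following are equivalent.
\begin{itemize}
\item[(i)] $\nu$ is a BGM.
\item[(ii)] $\nu$ satisfies \eqref{BGI} for a function $\psi$ of $y_0,y_1,\dots$
with $\sum_n\var_n\psi<\infty$.
\item[(iii)] $\eps_n(\nu)\to0$.
\item[(iv)] There are a finite alphabet $A'$, a map $\pi'$ from $A'$ onto $B$, and
a stationary 1-step Markov chain on $A'$ which $\pi'$ projects to $\nu$, such that
the transition $a\to a'$ has positive probability if and only if
$\pi'(a)\pi'(a')$ is admissible in $Y$.
\end{itemize}
\end{theorem}

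In (iv) all the admissible blocks of the transition matrix are strictly positive,
so hypotheses (H1) and (H2) of \cite{CU} hold for $\pi'$. When $Y$ is a full shift
the theorem says that the hidden Markov BGM's are exactly the functions of
strictly positive Markov chains. No rate of decay is assumed in (iii).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main theorem}\label{proofmain}

The implication (b)$\Rightarrow$(a) is clear. We prove (c)$\Rightarrow$(d) in
\S\ref{factor} and (d)$\Rightarrow$(b) in \S\ref{descent}. The last three
subsections prove (a)$\Rightarrow$(c).

\subsection{Factorization of the map}\label{factor}

Assume (c), and let $Y_0$ be the set of points whose fiber is not $N$-mixing. It
is finite and invariant, so it is a union of periodic orbits. If it is empty we
take $\pi_1=\pi$. Otherwise put $X_0=\pi^{-1}(Y_0)$.

For each orbit $O\subset Y_0$, the irreducible SFT $\pi^{-1}(O)$ is the disjoint
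union of its cyclic components $K,\sigma K,\dots,\sigma^{q-1}K$, where $q$ is its
period. The map $\sigma^q$ is mixing on $K$, hence on the finite set $\pi(K)$. So
each cyclic component lies in a single fiber. Moreover there is $N'$ such that any
two points of one cyclic component can be spliced inside it, at any place, with a
gap $N'$.

Choose $r$ such that the cyclic component of a point $x\in X_0$ is determined by
$x_{[-r,r]}$. By compactness there is $L$ with the following property: if $\pi(x)$
agrees on $[-L,L]$ with a point of $Y_0$, then $x$ agrees on $[-r,3r+N]$ with a
point $\bar x\in X_0$. For such an $x$ let $c(x)$ be the cyclic component of
$\bar x$. For all other $x$ put $c(x)=*$. The function $c$ is well defined and
locally constant.

We claim that $c$ is constant on $\pi^{-1}(y)$ if $y\notin Y_0$. We may suppose
that $y$ agrees on $[-L,L]$ with a point of $Y_0$. Given $x,x'$ in the fiber, take
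$z$ in the fiber equal to $x$ on $(-\infty,r]$ and to $x'$ on $[r+N,\infty)$. Then
$c(z)=c(x)$. The points $\bar z$ and $\bar x'$ agree on $[r+N,3r+N]$, so their
images under $\sigma^{2r+N}$ lie in the same cyclic component. Since $\sigma$
permutes the components, $c(z)=c(x')$. This proves the claim.

Now define
\[
\pi_1(x)_i=(\pi(x_i),c(\sigma^ix)),\qquad Z=\pi_1(X),
\]
and let $\pi_2$ erase the second coordinate. The fibers of $\pi_1$ are the fibers
of $\pi$ over $Y\setminus Y_0$ and the cyclic components in $X_0$. So $\pi_1$ is
fiber-mixing, and $Z$ is an SFT by Lemma \ref{piraino}. Each point of
$Y\setminus Y_0$ has one preimage in $Z$, and the preimage of each orbit in $Y_0$
is one periodic orbit. This is (d).

\subsection{Construction of the induced potential}\label{descent}

Assume (d). After recoding, $Z$ is a TMC and $\pi_2$ acts symbol by symbol. Let
$\mu$ be a BGM on $X$. By Lemma \ref{piraino}, $\nu_1=\mu\circ\pi_1^{-1}$ satisfies
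\eqref{BGI} for a H\"older function $\psi_1$ on $Z$.

Let $Z_0$ be the set of points of $Z$ which share their image with another point.
It is finite and invariant. Let $q$ be a common period of its points, and put
$\chi=q^{-1}S_q\psi_1$. Since $S_n\chi-S_n\psi_1$ is uniformly bounded, $\nu_1$
satisfies \eqref{BGI} with $\chi$ too. The function $\chi$ is constant on each
orbit in $Z_0$, hence on each fiber of $\pi_2$. Thus $\chi=\psi\circ\pi_2$ for a
function $\psi$ on $Y$.

Let $D$ be the constant of Lemma \ref{pump} for $\pi_2$. If $\pi_2(z)$ and
$\pi_2(z')$ agree on $[-n,n]$, the lemma gives $\tilde z,\tilde z'$ with
$\chi(\tilde z)=\chi(\tilde z')$ which agree with $z,z'$ on $[-n+D,n-D]$.
Therefore $\var_n\psi\le2\var_{n-D}\chi$ for $n\ge D$, and $\psi$ is H\"older.

The same lemma bounds the number of $\pi_2$-preimages of a word of $Y$. Indeed,
after $D$ symbols are removed at each end, two preimages either coincide or are
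both words of the finite subshift $Z_0$. Let $y\in Y$, let $\omega$ be a preimage
of $y_0\cdots y_{n-1}$, and let $z\in[\omega]$. Then
\[
\nu_1[\omega]\asymp\exp S_n\psi(\pi_2z)\asymp\exp S_n\psi(y),
\]
because $\psi$ is H\"older and $\pi_2z$ agrees with $y$ on $[0,n-1]$. Summing over
the boundedly many $\omega$ gives \eqref{BGI} for $\mu\circ\pi^{-1}$. This is (b).

\subsection{A constraint on spectral radii}

From here to the end of the section we assume (a). For a locally constant $\phi$
and a word $w$ of $Y$, put
\[
\mathcal Z_\phi(w)=\sum_{\pi(\omega)=w}\ \sup_{[\omega]}\ \exp S_{|w|}\phi,
\]
the sum being over the admissible words $\omega$ of $X$. Apply (a) to the Markov
measure of $\phi$ and absorb the constant $P$ in the potential. We obtain a
H\"older function $\psi$ on $Y$ with
\begin{equation}\label{Z}
\mathcal Z_\phi(y_0\cdots y_{n-1})\asymp\exp S_n\psi(y)\qquad(y\in Y,\ n\ge1).
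\end{equation}
If $\phi(x)=\log Q(x_0,x_1)$, then $\mathcal Z_\phi(w)\asymp\|\mm_w\|$. Taking
$y=e^\infty$ we find, for every weight matrix and every periodic point
$e^\infty\in Y$,
\begin{equation}\label{bounded}
\|\mm_e^n\|\asymp\rho(\mm_e)^n\qquad(n\ge1).
\end{equation}

Potentials of longer range will let us replace the matrices of two long words by
arbitrary matrices with the same supports. For this the two words must be
recognizable.

\begin{lemma}\label{marker}
Let $y^1=e^\infty uf^\infty$ and $y^2=f^\infty ve^\infty$ be connections on
different orbits, where $e=f$ is allowed. Put $U=e^Luf^L$ and $V=f^Lve^L$. For all
large $L$, the word $U$ occurs exactly once in $y^1$ and never in $y^2$, and $V$
occurs exactly once in $y^2$ and never in $y^1$.
\end{lemma}

\noindent The proof is in Section \ref{aux}.

\begin{proposition}\label{test}
Let $U,V$ be as in Lemma \ref{marker}, with $L$ large. Fix a weight matrix and put
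$E=\mm_e/\rho(\mm_e)$ and $F=\mm_f/\rho(\mm_f)$. Let $\uu,\vv$ be any non-negative
matrices with the same supports as $\mm_U,\mm_V$. Then there are $\gamma,\eta>0$
such that
\begin{equation}\label{two}
\rho(\uu F^m\vv E^n)\to\gamma\eta\qquad(m,n\to\infty)
\end{equation}
and, if $e=f$,
\begin{equation}\label{one}
\rho(\uu E^n)\to\gamma,\qquad\rho(\vv E^n)\to\eta\qquad(n\to\infty).
\end{equation}
Each limit is taken along the indices for which its left side is not zero.
\end{proposition}

\begin{proof}
Let $\phi(x)$ be $\log Q(x_0,x_1)$, plus
\[
\log\frac{\uu(x_0,x_{|U|})}{\mm_U(x_0,x_{|U|})}\ \text{ if }\pi(x)\in[U],
\qquad\text{plus}\qquad
\log\frac{\vv(x_0,x_{|V|})}{\mm_V(x_0,x_{|V|})}\ \text{ if }\pi(x)\in[V].
\]
This function is locally constant. Let $\psi$ be given by \eqref{Z}. By Lemma
\ref{marker} neither $U$ nor $V$ occurs in $e^\infty$ or $f^\infty$. So
$\mathcal Z_\phi(e^k)\asymp\|\mm_e^k\|$, and likewise for $f$. Comparing growth
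rates in \eqref{Z} gives
\[
\ell_e:=\log\rho(\mm_e)=S_{|e|}\psi(e^\infty),\qquad
\ell_f:=\log\rho(\mm_f)=S_{|f|}\psi(f^\infty).
\]
Since $\psi$ is H\"older, the limit
\[
c_1=\lim_{j,k\to\infty}\Bigg(\sum_{i=-j|e|}^{|u|+k|f|-1}\psi(\sigma^iy^1)
-j\ell_e-k\ell_f\Bigg)
\]
exists. Define $c_2$ in the same way from $y^2$.

Let $m,n\ge\max(|U|,|V|)$, and put $w=Uf^mVe^n$ and $R=\uu\mm_f^m\vv\mm_e^n$.
Suppose that $\rho(R)>0$. As $R$ has the support of $\mm_w$, the point $w^\infty$
lies in $Y$. Any occurrence of $U$ or $V$ in $w^\infty$ lies inside a block
$e^nUf^m$ or $f^mVe^n$, so by Lemma \ref{marker} it is one of the displayed
occurrences. Hence $\mathcal Z_\phi(w^k)\asymp\|R^k\|$ for $k\ge1$, and \eqref{Z}
yields
\[
\log\rho(R)=S_{|w|}\psi(w^\infty).
\]

Cut each of the runs $f^{m+2L}$ and $e^{n+2L}$ in $w^\infty$ between two copies of
its period word, as close to the middle as possible. One period then consists of a
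piece around $u$ and a piece around $v$. On the first piece, and for at least
$\min(m,n)/2$ symbols on either side of it, $w^\infty$ agrees with a shift of
$y^1$. The two Birkhoff sums over this piece thus differ by at most
$2\sum_{i\ge\min(m,n)/2}\var_i\psi$. The same holds for the second piece and
$y^2$. Therefore
\[
\log\rho(R)=c_1+c_2+(n+2L)\ell_e+(m+2L)\ell_f+o(1).
\]
This is \eqref{two}, with $\log\gamma=c_1+L(\ell_e+\ell_f)$ and
$\log\eta=c_2+L(\ell_e+\ell_f)$. If $e=f$, the same computation for $w=Ue^n$ and
$w=Ve^n$ gives \eqref{one}.
\end{proof}

\subsection{The fibers over periodic points}

\begin{proposition}\label{oneclass}
For every primitive word $e$ with $e^\infty\in Y$, the digraph $\Gamma_e$ has
exactly one class. In other words, (G2) holds.
\end{proposition}

\begin{proof}
Suppose that there are at least two classes. Neither (a) nor the number of
irreducible components $X_C$ changes when $X$ is replaced by a higher block
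presentation. So we may assume that the disjoint subshifts $X_C$ use disjoint sets
of symbols. Multiplying by $t$ the rows of $Q$ indexed by the symbols of $X_C$
multiplies the restriction of $\mm_e$ to $C$ by $t^{|e|}$, and leaves its
restrictions to the other classes unchanged. We can therefore prescribe the
spectral radii of the classes at will. Let $d$ be a common multiple of their
periods.

\medskip\noindent\emph{Step 1: no walk leads from one class to another.}
Give every class spectral radius $1$. Suppose that a walk of length $\ell$ and
weight $c>0$ leads from $a\in C$ to $a'\in C'\ne C$. Then
\[
\mm_e^{kd+\ell}(a,a')\ge c\sum_{j=0}^k\mm_e^{jd}(a,a)\,\mm_e^{(k-j)d}(a',a'),
\]
since the walks counted for different $j$ leave $C$ at different times. The right
side tends to infinity with $k$, contrary to \eqref{bounded}.

A vertex outside the classes is visited at most once by any walk. It follows that
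a long walk meets exactly one class, and stays in it except for at most $\#A$
steps at each end. This statement does not involve the weights.

\medskip\noindent\emph{Step 2: a common return word for two classes.}
Fix classes $C\ne C'$ and $a\in C$. By \eqref{newword} there is a word $u_0$ which
does not occur in $e^\infty$ and satisfies $\mm_{u_0}(a,a)>0$. This time give $C'$
spectral radius $1$ and all other classes spectral radius $1/2$. Let $\psi$ be
given by \eqref{Z} for $\phi=\log Q$, so that $S_{|e|}\psi(e^\infty)=0$.

For large multiples $n$ of $d$, the word
\[
w_n=(e^nu_0e^n)^{\#A+2}
\]
is admissible, because $\mm_{w_n}(a,a)>0$. By H\"older continuity $S_{|w_n|}\psi$
is bounded on $[w_n]$, uniformly in $n$. So $\|\mm_{w_n}\|$ is bounded away from
zero.

The word $w_n$ has $\#A+1$ inner runs $e^{2n}$. Consider a $w_n$-path which is not
in $C'$ at the midpoint of one of them. By Step 1, its walk in $\Gamma_e$ avoids
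$C'$ during that whole run. The restriction of $\mm_e$ to $A\setminus C'$ has
spectral radius $1/2$, and the powers of $\mm_e$ are bounded. So the total weight
of all such paths tends to zero.

Hence, for some $n\ge|u_0|$ with $\mm_e^n(a,a)>0$, there is a $w_n$-path which is
in $C'$ at all $\#A+1$ midpoints. At two of them it is at the same vertex $a'$. We
obtain a word $u=(e^nu_0e^n)^j$, with $j\ge1$, such that
\[
\mm_u(a,a)>0,\qquad\mm_u(a',a')>0.
\]
The word $v=uu$ has the same property. The word $u_0$ occurs a finite, non-zero
number of times in $e^\infty ue^\infty$, and a larger finite number of times in
$e^\infty ve^\infty$. These two points are thus connections on different orbits.

\medskip\noindent\emph{Step 3: the contradiction.}
Give every class spectral radius $1$ again. By \eqref{bounded}, $\mm_e^n$ converges
to a matrix $\Pi$ along some sequence of multiples of $d$. The entries $\Pi(a,a)$
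and $\Pi(a',a')$ are positive, while $\Pi(a,a')=\Pi(a',a)=0$ by Step 1. Put
\[
\uu_0=\frac{2J_{aa}}{\Pi(a,a)}+\frac{J_{a'a'}}{\Pi(a',a')},\qquad
\vv_0=\frac{J_{aa}}{\Pi(a,a)}+\frac{2J_{a'a'}}{\Pi(a',a')}.
\]
Form $U,V$ from the two connections of Step 2, with $L$ a large multiple of $d$.
For $\eps>0$ the matrices $\uu=\uu_0+\eps\mm_U$ and $\vv=\vv_0+\eps\mm_V$ have the
supports of $\mm_U$ and $\mm_V$. Along our sequence the three spectral radii of
Proposition \ref{test} are eventually non-zero, since the $(a,a)$ entries are
positive. Hence
\[
\rho(\uu\Pi\vv\Pi)=\rho(\uu\Pi)\,\rho(\vv\Pi).
\]
Letting $\eps\to0$ gives the same identity for $\uu_0$ and $\vv_0$.

The matrices $\uu_0\Pi$ and $\vv_0\Pi$ vanish outside the rows $a,a'$. Their
principal submatrices on $\{a,a'\}$ are $\operatorname{diag}(2,1)$ and
$\operatorname{diag}(1,2)$. The identity therefore reads $2=4$, which is absurd.
\end{proof}

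\subsection{The remaining fibers and end of the proof}\label{end}

Let $y=e^\infty uf^\infty$ be a connection. Each of $\Gamma_e,\Gamma_f$ has one
class; call their periods $d$ and $d'$. To a preimage $x$ of $y$ we attach
$s^-(x)\in\zz/d\zz$ and $s^+(x)\in\zz/d'\zz$ by requiring that, for all large $k$,
\[
x_{-k|e|}\text{ lies in the sheet }s^-(x)-k,\qquad
x_{|u|+k|f|}\text{ lies in the sheet }s^+(x)+k.
\]

\begin{proposition}\label{onesheet}
The pair $(s^-(x),s^+(x))$ is the same for all preimages $x$ of a connection.
\end{proposition}

\begin{proof}
Suppose that two preimages $x,x'$ of $y=e^\infty uf^\infty$ give different pairs.
Take $Q=M$, and choose $a_e$ and $a_f$ in the classes of $\Gamma_e$ and
$\Gamma_f$. By \eqref{newword} there is a word $v$, not occurring in $y$, with
$\mm_v(a_f,a_e)>0$. The point $f^\infty ve^\infty$ lies in $Y$ and is not on the
orbit of $y$. It is not periodic, since $v$ does not occur in $e^\infty$. So
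Proposition \ref{test} applies, and we take for $L$ a large multiple of $dd'$.

Let $\alpha=x_{-L|e|}$ and $\beta=x_{|u|+L|f|}$, and define $\alpha',\beta'$ from
$x'$ in the same way. Fix $t>0$ and put
\[
\uu_0=J_{\alpha\beta}+tJ_{\alpha'\beta'},\qquad\vv_0=J_{a_fa_e}.
\]
The supports of these matrices are contained in those of $\mm_U$ and $\mm_V$. The
matrix $\uu_0F^m\vv_0E^n$ has rank at most one, so its spectral radius is its
trace:
\[
\rho(\uu_0F^m\vv_0E^n)=F^m(\beta,a_f)E^n(a_e,\alpha)
+t\,F^m(\beta',a_f)E^n(a_e,\alpha').
\]
The first term vanishes unless $(m,n)$ lies in one residue class modulo $(d',d)$,
along which it tends to some $\kappa>0$. The second vanishes unless $(m,n)$ lies
in a \emph{different} residue class, along which it tends to $t\kappa'$ with
$\kappa'>0$. The numbers $\kappa,\kappa'$ do not depend on $t$.

By \eqref{bounded}, in each of the two residue classes there is a sequence with
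$m,n\to\infty$ along which $(F^m,E^n)$ converges. Call the limits $(F_1,E_1)$ and
$(F_2,E_2)$. Apply \eqref{two} to $\uu=\uu_0+\eps\mm_U$ and $\vv=\vv_0+\eps\mm_V$.
The spectral radii are eventually non-zero along both sequences, so
\[
\rho(\uu F_1\vv E_1)=\rho(\uu F_2\vv E_2).
\]
Letting $\eps\to0$ gives $\kappa=t\kappa'$. This cannot hold for every $t>0$.
\end{proof}

It remains to prove (G1). By Ramsey's theorem there is $N$, depending only on
$\#A$, such that every colouring of the pairs from a set of $N+1$ points with
$(\#A)^2\,2^{(\#A)^2}$ colours has a monochromatic triangle. We show that
\begin{equation}\label{period}
\text{if $\pi^{-1}(y)$ is not $N$-mixing, then $y$ has a period at most $N$.}
\end{equation}

Suppose that $x,x'\in\pi^{-1}(y)$ cannot be spliced between $n$ and $n+N$. Colour
a pair $i<j$ in $[n,n+N]$ by $x_i$, $x'_i$ and the support of
$\mm_{y_{[i,j)}}$. Let $i<j<j'$ be a monochromatic triangle, and put
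$w=y_{[i,j)}$. Then
\[
x_i=x_j=:a,\qquad x'_i=x'_j=:a',
\]
and $\mm_w^2$ has the same support as $\mm_w$. We have $\mm_w(a,a')=0$, since a
$w$-path from $a$ to $a'$ would splice $x$ to $x'$. Hence $\mm_w^k(a,a')=0$ for
all $k\ge1$.

Write $w=f^m$ with $f$ primitive. Both $a$ and $a'$ lie on closed walks of length
$m$ in $\Gamma_f$. So they belong to its class, and the period of the class
divides $m$. As $\mm_f^{mk}(a,a')=0$ for all $k\ge1$, they lie in different
sheets.

Let $\bar y$ be the periodic extension of $y_{[i,j)}$ to $\zz$. Suppose that
$y_l\ne\bar y_l$ for some $l<i$. Choose $i_1<j_1\le l$ with
$(x_{i_1},x'_{i_1})=(x_{j_1},x'_{j_1})$. In each of $x,x',y$, keep the block on
$[j_1,i)$, repeat the block on $[i_1,j_1)$ forever to its left, and repeat the
block on $[i,j)$ forever to its right. We get a point $\tilde y\in Y$ together
with two preimages. The point $\tilde y$ agrees with $\bar y$ on $[i,\infty)$ but
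not at $l$, so it is not periodic. Up to a shift it is thus a connection. Its two
preimages pass through $a$ and $a'$ respectively at all the times $i+k|w|$,
$k\ge0$. They have different values of $s^+$, contrary to Proposition
\ref{onesheet}.

If $y_l\ne\bar y_l$ for some $l\ge j$, the mirror construction gives two preimages
of a connection with different values of $s^-$, which is again impossible. Hence
$y=\bar y$. This proves \eqref{period}, and so (G1). The proof of the Main theorem
is complete. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the theorem on a single measure}\label{proofsingle}

\subsection{The direct implications}

In (iv) all the fibers of $\pi'$ are $1$-mixing, so (iv) implies (i) by Lemma
\ref{piraino}. That (i) implies (ii) was noted after \eqref{BGI}.

Assume (ii) and pass to the one-sided shift. By Ruelle's operator theorem for
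summable variations \cite{Wa}, there are an ergodic measure satisfying \eqref{BGI}
and a continuous eigenfunction $h>0$. This measure is equivalent to $\nu$, hence
equal to it, and the theorem gives
\[
\nu[uwv]=\int_{[wv]}e^{S_{|u|}\psi(uy)}\,\frac{h(uy)}{h(y)}\,d\nu(y).
\]
If $|w|=n$, the logarithm of the integrand oscillates on $[w]$ by at most
$\sum_{k\ge n}\var_k\psi+2\var_{n-1}\log h$, which tends to zero. Both
$\nu[uwv]/\nu[wv]$ and $\nu[uw]/\nu[w]$ are averages of the integrand over subsets
of $[w]$. This proves (iii).

In the rest of the section we assume (iii) and prove (iv). We write $\eps_n$ for
$\eps_n(\nu)$.

\subsection{Contraction in the space of conditional probabilities}

For $b\in B$ let $W_b$ be the set of words $u$, including the empty word
$\varnothing$, such that $ub$ is admissible. For an admissible word $v$ beginning
with $b$, define
\[
k_v(u)=\frac{\nu[uv]}{\nu[ub]}\qquad(u\in W_b).
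\]
Since $Y$ is a TMC, $0<k_v\le1$. Let $V_b$ be the linear span of these functions,
with the supremum norm. It contains $k_b=1$. After recoding $X$ we may assume that
$\nu$ is the projection of a 1-step chain. Taking its transition matrix for $Q$
and writing $\mathbf p$ for its stationary vector, we have
$\nu[uv]=(\mathbf p\,\mm_u)(\mm_v\mathbf 1)$. Hence $V_b$ is finite-dimensional.

For admissible $bb'$ and $h\in V_{b'}$ put $(T_{bb'}h)(u)=k_{bb'}(u)\,h(ub)$. Then
$T_{bb'}k_v=k_{bv}$, so $T_{bb'}$ maps $V_{b'}$ to $V_b$. For an admissible
$w=w_0\cdots w_n$ put $T_w=T_{w_0w_1}\cdots T_{w_{n-1}w_n}$ and
$w^-=w_0\cdots w_{n-1}$. Then
\begin{equation}\label{Tw}
(T_wh)(u)=k_w(u)\,h(uw^-).
\end{equation}
For positive functions let $\delta(h,h')=\log\sup(h/h')-\log\inf(h/h')$ be the
projective distance.

\begin{lemma}\label{R0}
There is $R_0<\infty$ such that $\delta(k_v,1)\le R_0$ for all $v$.
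\end{lemma}

\begin{proof}
Fix $n_0$ with $\eps_{n_0}\le1/2$. If $u$ ends with a word $w$ of length $n_0$,
then $\nu[ub]/\nu[u]\ge\frac12\nu[wb]/\nu[w]$. So there is $c>0$ with
$\nu[ub]\ge c\,\nu[u]$ for all admissible $ub$. It follows that
$c^{n_0}\le k_v\le1$ when $|v|\le n_0$. If $v=wv'$ with $|w|=n_0$, then
$k_v(u)/k_w(u)=\nu[uwv']/\nu[uw]$ lies between $1/2$ and $3/2$ times
$\nu[wv']/\nu[w]$. Thus $R_0=\log3-n_0\log c$ will do.
\end{proof}

Let $\Delta_b=\{h\in V_b: h(\varnothing)=1,\ \inf h>0\}$. This is an open subset of
an affine hyperplane of $V_b$. On it $\delta$ is a metric which gives the usual
topology and has compact closed balls. By \eqref{Tw} and Lemma \ref{R0}, the
formula
\[
\widehat T_wh=\frac{T_wh}{(T_wh)(\varnothing)}
\]
defines a map $\Delta_{w_n}\to\Delta_{w_0}$ which does not increase $\delta$. Put
$R=R_0+2$ and $K_b=\{h\in\Delta_b:\delta(h,1)\le R\}$.

\begin{lemma}\label{contract}
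There is $n\ge1$ such that $\delta(\widehat T_wh,1)\le R-1$ for all admissible
$w=w_0\cdots w_n$ and all $h\in K_{w_n}$.
\end{lemma}

\begin{proof}
If $v=w_nv'$, then $k_v(uw^-)=\nu[uwv']/\nu[uw]$. So
$|k_v(uw^-)-k_v(w^-)|\le\eps_{n+1}$ for all $u\in W_{w_0}$. Choose a basis of each
$V_b$ among the $k_v$. We get a constant $C$, independent of $w$, with
\[
|h(uw^-)-h(w^-)|\le C\eps_{n+1}\sup|h|\qquad(h\in V_{w_n},\ u\in W_{w_0}).
\]
For $h\in K_{w_n}$ we have $e^{-R}\le h\le e^R$, so \eqref{Tw} gives
$\delta(T_wh,k_w)\le2Ce^{2R}\eps_{n+1}$. This is at most $1$ for large $n$, and
Lemma \ref{R0} finishes the proof.
\end{proof}

\subsection{Construction of the positive Markov chain}

Fix $n$ as in Lemma \ref{contract}. For $0\le j\le n$ let $K_b^j$ be the union of
the compact sets $\widehat T_w(K_{w_j})$ over the admissible words
$w=w_0\cdots w_j$ with $w_0=b$. Thus $K_b^0=K_b$, and
$\widehat T_{bb'}(K^j_{b'})\subset K_b^{j+1}$ for $j<n$. Define
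\[
\Omega_b=\bigcup_{j=0}^{n-1}\Big\{h\in\Delta_b:\ \delta(h,K_b^j)<\frac{j+1}{n}\Big\}.
\]
This set is open, contains $1$, and has compact closure in $\Delta_b$. We claim
that
\begin{equation}\label{strict}
\widehat T_{bb'}\big(\overline{\Omega_{b'}}\big)\subset\Omega_b.
\end{equation}
Indeed, a point $h$ of the closure satisfies $\delta(h,K^j_{b'})\le(j+1)/n$ for
some $j<n$. Its image is within $(j+1)/n$ of $K_b^{j+1}$. If $j+1<n$, the image
lies in $\Omega_b$ by definition. If $j+1=n$, it lies in $K_b\subset\Omega_b$ by
Lemma \ref{contract}.

By \eqref{strict}, the compact set
$\Lambda_b=\{1\}\cup\bigcup_{b'}\widehat T_{bb'}(\overline{\Omega_{b'}})$ lies in
$\Omega_b$. Cover it by the interiors, in the hyperplane, of finitely many
simplices with vertices in $\Omega_b$. Let $(h_a)_{a\in A'_b}$ be all these
vertices. (If $\dim V_b=1$, the only vertex is $1$.) Each point of $\Lambda_b$ is
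interior to their convex hull, so it is a combination of the $h_a$ with
\emph{all} coefficients positive. We can therefore write
\[
1=\sum_{a\in A'_b}\beta(a)h_a,\qquad
T_{bb'}h_{a'}=\sum_{a\in A'_b}Q'(a,a')h_a\quad(a'\in A'_{b'}),
\]
with $\beta(a)>0$ and $Q'(a,a')>0$.

Let $A'$ be the disjoint union of the $A'_b$, let $\pi'$ send $A'_b$ to $b$, and
put $Q'(a,a')=0$ when $\pi'(a)\pi'(a')$ is not admissible. The matrix $Q'$ is
primitive because $Y$ is mixing. Evaluating $k_w=T_w1$ at the empty word gives,
for $w=w_0\cdots w_m$,
\[
\nu[w]=\nu[w_0]\sum_{\pi'(a_0\cdots a_m)=w}Q'(a_0,a_1)\cdots Q'(a_{m-1},a_m)\,\beta(a_m).
\]
The Markov measure of $\log Q'(x_0,x_1)$ is a 1-step chain whose transition matrix
has the support of $Q'$. By the last formula its projection $\nu'$ satisfies
$\nu'[w]\asymp\rho(Q')^{-|w|}\nu[w]$. Summing over the words of a given length
shows that $\rho(Q')=1$. So $\nu$ and $\nu'$ are equivalent invariant measures,
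and $\nu'$ is ergodic. Hence $\nu=\nu'$, which is (iv). \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples and counterexamples}\label{examples}

\subsection{A good map which is not fiber-mixing}\label{even}

Let $A=\{1,2,3\}$ with admissible transitions $11,12,23,31,32$, and let
$\pi(1)=1$ and $\pi(2)=\pi(3)=0$. The image is the even shift. The fiber over
$0^\infty$ is the orbit of $(23)^\infty$, and every other fiber is a single point.
So $\pi$ is not fiber-mixing, but (G1) and (G2) hold, and every BGM projects to a
BGM. Composing $\pi$ with the projection $X\times\{0,1\}^{\zz}\to X$ gives an
infinite-to-one map with the same properties.

One case can be checked by hand. Let the transitions $12$ and $32$ have
probability $p$, and let $11$ and $31$ have probability $1-p$. A word $w$ has at
most two preimages, and in each the numbers of $2$'s and $3$'s differ by at most
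one. Thus
\[
\nu[w]\asymp(1-p)^{|w|_1}\,p^{|w|_0/2},
\]
where $|w|_b$ counts the occurrences of $b$. This is \eqref{BGI} with a potential
depending on $y_0$ alone. Yet $\nu[0^{n+1}]/\nu[0^n]$ alternates between $(1+p)/2$
and $2p/(1+p)$, so the limit \eqref{ansatz} does not exist at $0^\infty$.

\subsection{The two conditions are independent}

Let $A=\{1,2,3,4\}$ with transitions $11,12,23,33,34,41$. Send $1$ and $3$ to $0$
and leave $2$ and $4$ unchanged. The fiber over $0^\infty$ consists of two fixed
points, and all other fibers are single points. So (G1) holds and (G2) fails.

Now let $A=\{1,2,3\}$ with all transitions allowed except $22$ and $33$, and let
$\pi(1)=1$ and $\pi(2)=\pi(3)=0$. The fiber over $0^\infty$ is one orbit. Every
other periodic point contains the symbol $1$, which has a single preimage. So (G2)
holds. But the two preimages of a run of $0$'s cannot be spliced inside the run,
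so (G1) fails.

\subsection{One-step measures do not suffice}\label{twostep}

Let $A=\{1,2,3\}$ with all transitions allowed except $23$ and $32$, and again
$\pi(1)=1$ and $\pi(2)=\pi(3)=0$. The image is the full shift, and (G2) fails at
$0^\infty$.

For the projection $\nu$ of a 1-step measure, $1$ is a renewal symbol. For
$n\ge1$, each of $\nu[0^n1]$ and $\nu[10^n1]$ has the form
$c_2\lambda_2^n+c_3\lambda_3^n$ with $c_2,c_3>0$, where $\lambda_2,\lambda_3$ are
the probabilities of the transitions $22$ and $33$. The ratios
$\nu[0^{n+1}1]/\nu[0^n1]$ and $\nu[10^n1]/\nu[0^n1]$ therefore converge
exponentially fast to positive limits. So $\nu$ has a positive H\"older
$g$-function and is a BGM.

Consider instead the 2-step measure of $\phi=(\log t)\mathbf 1_{[212]}$, where
$t>0$. Put
\[
G=\begin{pmatrix}t&1\\1&1\end{pmatrix},\qquad H=\begin{pmatrix}1&1\\1&1\end{pmatrix}.
\]
For the words $w=10^n$, $110^n$ and $10^n110^n$, the limit of
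$\mathcal Z_\phi(w^k)^{1/k}$ is $\rho(G)$, $\rho(H)$ and $\rho(GH)$ respectively.
If the projection were a BGM, letting $n\to\infty$ as in Proposition \ref{test}
would give $\rho(GH)=\rho(G)\rho(H)$. This reads $t+3=t+1+\sqrt{(t-1)^2+4}$, which
holds only for $t=1$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks and open questions}\label{remarks}

\head{Earlier sufficient conditions.}
Functions of strictly positive chains go back to Harris \cite{Ha}. Forbidden
blocks were treated in \cite{CU,Y1} for Markov measures and in \cite{Ke,P1,P2} for
Gibbs measures, always under conditions which imply fiber-mixing. The analytic
part of our sufficiency proof is Piraino's theorem. What we add there is the
factorization and the descent of the potential. The factorization is similar in
spirit to Yoo's decomposition of a factor map into a map of class degree one and a
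finite-to-one map \cite{Y2}. For a single measure, Berghout and Verbitskiy
\cite{BV} give a sufficient condition for continuity of the $g$-function, and
Yayama \cite{Ya} studies Gibbs measures with continuous potentials for special
families of maps.

\head{Earlier obstructions.}
The closest work on necessity is Hong's \cite{Ho}. It allows continuous potentials
and uses the transition classes of Allahbakhshi and Quas \cite{AQ}, to which our
sheets correspond over a periodic point. Step 1 of Proposition \ref{oneclass},
where two growth rates are made equal to produce a factor $n$, is Hong's argument
\cite[Section 3]{Ho}. It does not apply to \S\ref{twostep}, where the two classes
do not communicate.

Section 4 of the arXiv version of \cite{Ho} also asserts that a class whose period
exceeds that of its image forces a loss of \eqref{BGI}, and gives the map of
\S\ref{even} as an example. The computation in \S\ref{even} shows that this
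assertion needs an additional hypothesis. On a strictly sofic shift, \eqref{BGI}
does not imply that the limit \eqref{ansatz} exists. For H\"older potentials and
images of finite type, the assertion follows from Corollary \ref{corsft}.

\head{Invariant cones.}
The use of an invariant polyhedral cone to realize a process as a function of a
Markov chain is classical; see Heller \cite{He}. Strictly invariant cones
characterize domination of matrix products \cite{BG}. For invertible $2\times2$
matrices, B\'ar\'any, K\"aenm\"aki and Morris \cite{BKM} relate domination to the
H\"older Gibbs property of equilibrium states, and the mechanism of
\S\ref{twostep} resembles their examples. Section \ref{proofsingle} draws on these
ideas. It uses only the invariance of $\nu$ and the finite dimension of the spaces
$V_b$. So Theorem \ref{single} holds for every invariant $\nu$ with support a
mixing TMC for which the matrix $(\nu[uv])_{u,v}$ has finite rank.

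\head{Less regular potentials.}
The proof of (a)$\Rightarrow$(c) uses only $\sum_n\var_n\psi<\infty$. Hence, if
(G1) or (G2) fails, the projection of some Markov measure does not satisfy
\eqref{BGI} for any potential with summable variations. We do not know which maps
are good when merely continuous potentials are allowed.

\head{A single measure.}
Theorem \ref{single} applies to any image of finite type after passing to higher
blocks. We have no analogue for strictly sofic images. We also do not know whether
its conditions are decidable when the transition probabilities are rational.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of some lemmas and corollaries}\label{aux}

\head{Proof of Lemma \ref{pump}.}
The pair $(x_k,x'_k)$ takes some value twice for $k\in[i,i+D]$, and some value
twice for $k\in[j-D,j]$. In both sequences, repeat the first loop forever to the
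left and the second forever to the right. \qed

\head{Proof of Lemma \ref{piraino}.}
The main theorem of \cite{P1} is the following. Let $\pi$ be a one-block map on a
mixing TMC. Suppose that there is $N$ such that, for every admissible word
$b_0\cdots b_N$ of the image and \emph{all} symbols $a_0,a_N$ above $b_0,b_N$, some
admissible word $a_0\cdots a_N$ projects to $b_0\cdots b_N$. Then the Gibbs measure
of a H\"older potential projects to the Gibbs measure of a H\"older potential. We
reduce our statement to this one.

After recoding we may suppose that the map, call it $\pi$, acts symbol by symbol
and has $N$-mixing fibers. Put $R=N+2D$. By Lemma \ref{pump}, given two admissible
words of length $R+1$ with the same image, there is a third with this image which
has the first symbol of the one and the last symbol of the other. Consequently, if
$uw$ and $wv$ are admissible in the image and $|w|=R+1$, so is $uwv$. The image is
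thus an SFT.

It also follows that, if $\pi(x)$ agrees on $[-R,R]$ with a point $y$ of the
image, then $y$ has a preimage with the symbol $x_0$ at the origin. To find it,
join any preimage of $y$ to $x_0$ over $[-R,0]$, and join $x_0$ back to that
preimage over $[0,R]$.

Recode $X$ by the symbols $(x_i,\pi(x)_{[i-R,i+R]})$, which gives a TMC, and recode
the image by its blocks of length $2R+1$. Take a word of length $N+1$ in the new
image, read from a point $y$, and new symbols above its two ends, with first
components $a$ and $a'$. By the preceding paragraph $y$ has preimages $x,x'$ with
$x_0=a$ and $x'_N=a'$. Splicing them gives the word required by Piraino's
hypothesis. \qed

\head{Proof of Lemma \ref{marker}.}
Put $q=|e||f|$, and call $i$ a \emph{defect} of a sequence $y$ if
$y_i\ne y_{i+q}$. Each of $y^1,y^2$ has a finite non-empty set of defects. Suppose
that a shift $y'$ of $y^1$ or of $y^2$ agrees with $y^1$ on the interval
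$I=[-L|e|,|u|+L|f|)$ occupied by $U$. For large $L$, the defects of $y^1$ are then
defects of $y'$. So all the defects of $y'$ lie within a distance of the origin
which does not depend on $L$. For large $L$, both sequences therefore satisfy
$y_i=y_{i+q}$ whenever $i$ or $i+q$ is outside $I$. As they agree on $I$, they are
equal. Since $y^1$ is not periodic and is not on the orbit of $y^2$, this proves
the statement for $U$. The proof for $V$ is the same. \qed

\head{Proof of Corollary \ref{corsft}.}
Assume (1). By Lemma \ref{piraino}, $\nu$ is a BGM on a mixing SFT. The normalized
potential of such a measure is H\"older and is given by \eqref{ansatz}
\cite[Lemma 1]{CU}. This is (2).

Assume (2), and work with one-sided sequences. Let $S(y)$ be the set of symbols $b$
such that $by$ is admissible. By \eqref{ansatz} and the invariance of $\nu$,
\[
\sum_{b\in S(y)}e^{\psi(by)}=1.
\]
Suppose that $y^k\to y$ and $S(y^k)=S$ for all $k$. Then $S\subset S(y)$, and
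$\sum_{b\in S}e^{\psi(by)}=1$ by continuity. Hence $S=S(y)$. So $S(y)$ is locally
constant, and depends on a bounded number of coordinates of $y$. This means that
$Y$ is an SFT, and (3) follows.

Assume (3). Let $e^\infty\in Y$ with $e$ primitive, and let $d$ be the period of
the unique class of $\Gamma_e$. By \eqref{newword} there is a connection
$e^\infty ue^\infty$. Let $(s^-,s^+)$ be the pair given by Proposition
\ref{onesheet}. Since $Y$ is an SFT, $e^\infty ue^nue^\infty\in Y$ for all large
$n$. A preimage of this point is at a vertex $a$ of the class after some number
$k$ of copies of $e$ in the middle run. The part of the preimage before $a$,
continued inside the class, is a preimage of the connection. So $a$ lies in the
sheet $s^++k$. The part after $a$ shows in the same way that $a$ lies in the sheet
$s^--(n-k)$. Thus $n\equiv s^--s^+\pmod d$ for all large $n$, which forces $d=1$.

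Every periodic fiber is therefore $N'$-mixing for some $N'$. By (G1) only finitely
many fibers, all periodic, fail to be $N$-mixing. This gives (1). \qed

\head{Proof of Corollary \ref{cordec}.}
Let $N$ be the Ramsey bound of \S\ref{end}, which is computable from $\#A$. We
claim that (c) is equivalent to the following two statements.
\begin{itemize}
\item[($\alpha$)] Every $y$ whose fiber is not $N$-mixing is fixed by
$\sigma^{N!}$.
\item[($\beta$)] $\Gamma_e$ has one class for each primitive $e$ with
$e^\infty\in Y$ and $|e|$ dividing $N!$.
\end{itemize}
They follow from (c) by the Main theorem and \eqref{period}. They imply (c),
because $\Gamma_e$ has one class whenever the fiber over $e^\infty$ is $N$-mixing.

Statement ($\beta$) is a finite check. For ($\alpha$), consider the SFT of pairs
$(x,x')$ with $\pi(x)=\pi(x')$. The pairs which cannot be spliced between $0$ and
$N$ form an explicit finite union of cylinders. So do the pairs with
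$\pi(x_0)\ne\pi(x_{N!})$. Statement ($\alpha$) says that no orbit meets both sets,
and this is a reachability problem in a finite graph. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{AHJ} M. Allahbakhshi, S. Hong and U. Jung, \emph{Class-closing factor
codes and constant-class-to-one factor codes from shifts of finite type},
arXiv:1501.02384.

\bibitem{AQ} M. Allahbakhshi and A. Quas, \emph{Class degree and relative maximal
entropy}, Trans. Amer. Math. Soc. 365 (2013); arXiv:1001.5323.

\bibitem{BKM} B. B\'ar\'any, A. K\"aenm\"aki and I. D. Morris, \emph{Domination,
almost additivity, and thermodynamic formalism for planar matrix cocycles}, Israel
J. Math. 239 (2020).

\bibitem{BCJP} T. Benoist, N. Cuneo, V. Jak\v si\'c and C.-A. Pillet, \emph{On
entropy production of repeated quantum measurements II. Examples},
arXiv:2012.03885.

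\bibitem{BV} S. Berghout and E. Verbitskiy, \emph{On regularity of functions of
Markov chains}, arXiv:2101.00608.

\bibitem{BG} J. Bochi and N. Gourmelon, \emph{Some characterizations of
domination}, Math. Z. 263 (2009).

\bibitem{Bo} R. Bowen, \emph{Equilibrium States and the Ergodic Theory of Anosov
Diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

\bibitem{CU} J.-R. Chazottes and E. Ugalde, \emph{Projection of Markov measures
may be Gibbsian}, J. Stat. Phys. 111 (2003), 1245--1272; arXiv:math/0211457.

\bibitem{Ha} T. E. Harris, \emph{On chains of infinite order}, Pacific J. Math. 5
(1955).

\bibitem{He} A. Heller, \emph{On stochastic processes derived from Markov chains},
Ann. Math. Statist. 36 (1965).

\bibitem{Ho} S. Hong, \emph{Loss of Gibbs property in one-dimensional mixing
shifts of finite type}, arXiv:1812.06219.

\bibitem{Ke} T. Kempton, \emph{Factors of Gibbs measures for subshifts of finite
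type}, Bull. London Math. Soc. 43 (2011).

\bibitem{LM} D. Lind and B. Marcus, \emph{An Introduction to Symbolic Dynamics and
Coding}, Cambridge University Press, 1995.

\bibitem{P1} M. Piraino, \emph{Projections of Gibbs states for H\"older
potentials}, J. Stat. Phys. 170 (2018), 952--961; arXiv:1709.07561.

\bibitem{P2} M. Piraino, \emph{Single site factors of Gibbs measures},
arXiv:1905.03803.

\bibitem{Se} E. Seneta, \emph{Non-negative Matrices and Markov Chains}, Springer,
1981.

\bibitem{Wa} P. Walters, \emph{Ruelle's operator theorem and $g$-measures}, Trans.
Amer. Math. Soc. 214 (1975).

\bibitem{Ya} Y. Yayama, \emph{On Gibbs measures for almost additive sequences
associated to some relative pressure functions}, arXiv:2402.10199.

\bibitem{Y1} J. Yoo, \emph{On factor maps that send Markov measures to Gibbs
measures}, J. Stat. Phys. 141 (2010).

\bibitem{Y2} J. Yoo, \emph{Decomposition of infinite-to-one factor codes and
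uniqueness of relative equilibrium states}, arXiv:1705.00448.

\end{thebibliography}

\end{document}
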